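\documentclass{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Coro}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Eg}[Th]{Example}
\newtheorem{Rmk}[Th]{Remark}

\def\P{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\T{\mathsf{T}}
\def\K{\mathsf{K}}
\def\bfE{\mathbf{E}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\ZZ{\mathbb{Z}}
\def\fh{\mathfrak{h}}
\def\la{\lambda}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\wt{\operatorname{weight}}
\def\up{\operatorname{up}}
\def\dn{\operatorname{down}}
\def\out{\operatorname{out}}
\def\ip#1{\langle #1\rangle}

\begin{document}

\title[Elliptic puzzles for two- and three-step flags]
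{Puzzles for the Elliptic Schubert Calculus of\\ Two- and Three-Step Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a puzzle rule for the product of two equivariant elliptic Schubert classes on any type $A$ flag variety with at most three steps. The two factors carry independent dynamical parameters, and all weights are explicit in theta functions. The rule is cancellation-free for two-step flag varieties, and for three-step flag varieties in the non-equivariant limit. The proof realizes the elliptic Billey-type formula of Lenart, Xiong and Zhong inside a dynamical $R$-matrix of type $E_6$. We write this matrix down, and prove its Yang--Baxter and fusion equations by treating the dynamical parameter as an equivariant one. We also show that the rule degenerates to $K$-theory, puzzle by puzzle, for all generic slopes.
\end{abstract}

\maketitle

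\section{Introduction}\label{sec:intro}

Knutson and Tao \cite{KT} expressed the equivariant Schubert structure constants of Grassmannians as sums over \emph{puzzles}, which are labeled tilings of a triangle. The rule was extended to two-step flag varieties in \cite{BKPT,Bu}. Building on \cite{ZJ}, Knutson and Zinn-Justin \cite{KZ1,KZ2} found that puzzles for flags with $1,2,3,4$ steps are governed by $R$-matrices of types $A_2,D_4,E_6,E_8$, and they obtained rules for motivic Segre classes in equivariant $K$-theory. Recently Gandhi \cite{Ga} deformed the Grassmannian rule using the connective formal group law.

The next cohomology theory in this hierarchy is elliptic cohomology. Its Schubert classes were introduced in \cite{RW1,KRW}; see \cite{Ri} for a survey. They depend on \emph{dynamical parameters}, which change under multiplication. Lenart, Xiong and Zhong \cite{LXZ} gave a Billey-type formula for the localizations of the dual classes $\bfE_w$, but they do not consider products. To our knowledge, no puzzle rule has been available for two-step or three-step flag varieties in elliptic cohomology. In this paper we prove one.

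We now describe the results. Fix integers $n_0,\dots,n_3\ge0$ with sum $n$, and consider the variety of flags in $\mathbb{C}^n$ whose successive quotients have these dimensions. Its elliptic Schubert classes $\bfE_w^\la$ are indexed by the \emph{strings} $w=w_1\cdots w_n$ in which the letter $k$ occurs $n_k$ times. They depend on equivariant parameters $z_1,\dots,z_n$, on dynamical parameters $\la=(\la_0,\dots,\la_3)$, and on a parameter $\hbar$. Put $\rho_k=n_0+\dots+n_{k-1}$.

The labels of our puzzles are the weights of a $27$-dimensional representation of $E_6$. We write them as the classes of the \emph{lines} on a cubic surface, in the lattice with basis $e_0,\dots,e_6$:
\begin{equation}\label{eq:lines}
e_i,\qquad f_{ij}=e_0-e_i-e_j,\qquad g_j=2e_0-(e_1+\dots+e_6)+e_j\qquad(1\le i,j\le 6,\ i\ne j).
\end{equation}
The four letters are encoded by
\begin{equation}\label{eq:abc}
(a_0,a_1,a_2,a_3)=(e_4,e_3,e_2,e_1),\qquad
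(b_0,b_1,b_2,b_3)=(g_5,g_4,f_{12},f_{16}),\qquad c_k=a_k+b_k.
\end{equation}
Cut an equilateral triangle of side $n$ into $\binom n2$ vertical rhombi and $n$ unit triangles along the bottom. A \emph{puzzle} is a labeling of the slanted edges by lines such that, in every rhombus, the two upper labels and the two lower labels have the same sum:
\[
\begin{tikzpicture}[scale=0.9,baseline=0]
\draw (0,0)--node[above left]{$a'$}(0.6,1.04)--node[above right]{$b'$}(1.2,0)
--node[below right]{$b$}(0.6,-1.04)--node[below left]{$a$}(0,0);
\node at (3.4,0) {$a+b=a'+b',$};
\draw (6.5,-0.5)--node[above left]{$a$}(7.1,0.54)--node[above right]{$b$}(7.7,-0.5)
--node[below]{$a+b$}(6.5,-0.5);
\end{tikzpicture}
\]
Let $\mathsf{Puz}(u,v,w)$ be the set of puzzles whose northwest, northeast and bottom sides, read from left to right, are $a_{u_1}\cdots a_{u_n}$, $b_{v_1}\cdots b_{v_n}$ and $c_{w_1}\cdots c_{w_n}$. Each piece receives a weight which is a ratio of theta functions, or in one case a sum of two such ratios. The weights are listed in Section~\ref{subs:weights}.

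\begin{Th}[Theorem \ref{th:main}]
For any strings $u,v$ and generic $\la,\mu$, we have
\[
\bfE_u^{\la}\cdot\bfE_v^{\mu}=\sum_w\Bigg(\sum_{\pi\in\mathsf{Puz}(u,v,w)}\wt(\pi)\Bigg)\bfE_w^{\la+\mu-\hbar\rho}.
\]
\end{Th}

Our second result determines the sign of every term in a range of real parameters. Let $\ell(w)$ be the number of inversions of $w$, and let $m(\pi)$ be the number of rhombi of $\pi$ with four equal labels.

\begin{Th}[Theorem \ref{th:sign} and Corollary \ref{coro:sign}]
In the range of parameters of Theorem \ref{th:sign}, the nonzero weight of a puzzle $\pi\in\mathsf{Puz}(u,v,w)$ has sign $(-1)^{\ell(u)+\ell(v)+\ell(w)+m(\pi)}$. If the flag variety has at most two steps, or if $z_1=\dots=z_n$, then only puzzles with $m(\pi)=0$ contribute, and no cancellation occurs.
\end{Th}

The sign $(-1)^{\ell(u)+\ell(v)+\ell(w)}$ is the one known for Segre--Schwartz--MacPherson classes \cite{KZ2,SSW}. We do not claim that the equivariant three-step rule is cancellation-free, and we do not treat four steps.

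The proof takes two ideas from \cite{LXZ}. The first is that a localization is an entry of a product of dynamical $R$-matrices, so that a statement about classes can be proved by finding that product inside a model for a larger group. Pipe dreams are obtained in \cite{LXZ} from $\operatorname{GL}_{2n}$; here we find three copies of the Billey-type formula inside one $R$-matrix of type $E_6$. The second is the specialization of a dynamical parameter to $-\hbar$, at which a crossing becomes trivial. In \cite{LXZ} it produces the parabolic classes. Here it also glues neighboring blocks of the $E_6$ matrix, and it makes the weight of the trivial puzzle independent of $z$. The gluing conditions become ordinary localization conditions once dynamical and equivariant parameters are exchanged, as in the 3D mirror symmetry of \cite{RW2,LXZ}, and they force the Yang--Baxter equation.

Several other ingredients are borrowed. The root system $E_6$, its three boundary sectors, and the deduction of a puzzle rule from the Yang--Baxter and fusion equations are due to Knutson and Zinn-Justin \cite{KZ1,KZ2}. Up to gauge, the blocks of our $R$-matrix are face weights of types $A$ and $D$ of Jimbo, Miwa and Okado \cite{JMO}; see also \cite{Fe}. Aganagic and Okounkov \cite{AO} construct elliptic $R$-matrices geometrically for all quivers. We need explicit entries, in a normalization that matches all three sides of a puzzle, so we do not use their construction. Our rigidity argument is, however, modeled on their proof of the uniqueness of stable envelopes, and our local conditions are of the kind found in \cite{GKV,GKM}.

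Section \ref{sec:prelim} fixes notation, and Section \ref{sec:classes} recalls the Billey-type formula. The $R$-matrix is defined in Section \ref{sec:R}, and its equations are proved in Section \ref{sec:YB}. Section \ref{sec:puzzles} contains the puzzle rule and the analysis of signs. The degeneration to $K$-theory is treated in Appendix \ref{sec:K}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elliptic functions}
Fix $\tau$ with $\operatorname{Im}\tau>0$, and put $q=e^{2\pi i\tau}$ and $\Gamma=\ZZ+\ZZ\tau$. The function
\[
\theta(x)=(e^{\pi ix}-e^{-\pi ix})\prod_{k>0}(1-q^ke^{2\pi ix})(1-q^ke^{-2\pi ix})
\]
is odd and entire, has simple zeros exactly on $\Gamma$, and satisfies
\begin{equation}\label{eq:period}
\theta(x+m+k\tau)=(-1)^{m+k}e^{-\pi ik^2\tau-2\pi ikx}\,\theta(x)\qquad(m,k\in\ZZ).
\end{equation}
As in \cite{LXZ}, let
\[
\P(x,y)=\frac{\theta(x-y)\theta(\hbar)}{\theta(y+\hbar)\theta(x)},\qquad
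\Q(x,y)=\frac{\theta(x+\hbar)\theta(y)}{\theta(y+\hbar)\theta(x)}.
\]
These two functions have opposite residues at $x=0$, and
\begin{equation}\label{eq:special}
\P(-\hbar,y)=\P(x,0)=1,\qquad \Q(-\hbar,y)=\Q(x,0)=0.
\end{equation}
All our identities are between meromorphic functions. When proving them we may, and do, assume that $1,\tau,\hbar,z_1,z_2,\dots$ are linearly independent over $\mathbb{Q}$.

\subsection{The root system $E_6$}
We refer to \cite[Chapters 8 and 9]{Do} for this material. Let $\Lambda=\ZZ e_0\oplus\dots\oplus\ZZ e_6$, where the $e_i$ are orthogonal, $\ip{e_0,e_0}=-1$, and $\ip{e_i,e_i}=1$ for $i>0$. Put
\[
\fh=\Lambda\otimes\mathbb{C},\qquad H=3e_0-e_1-\dots-e_6,\qquad \deg x=-\ip{x,H}.
\]
The sublattice $\Lambda_0$ of elements of degree $0$ is positive definite, and is the root lattice of $E_6$. Its set of roots $\Phi$ consists of
\[
\al_{ij}=e_i-e_j,\qquad \pm\al_{ijk}=\pm(e_i+e_j+e_k-e_0),\qquad \pm\al_0=\pm(e_1+\dots+e_6-2e_0),
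\]
where $i,j,k\in\{1,\dots,6\}$ are distinct. We have $\ip{\al,\Lambda_0}=\ZZ$ for every root $\al$. Let $W$ be the Weyl group.

Let $\cL$ be the set of the $27$ lines \eqref{eq:lines}, and let $\cC=\{H-a:a\in\cL\}$ be the set of \emph{conics}. Lines have degree $1$ and conics have degree $2$. If $x$ is a line or a conic, then $\ip{\al,x}\in\{0,\pm1\}$ for all $\al\in\Phi$, and the value $1$ is taken by exactly $16$ roots. Two lines $a,b$ are \emph{equal}, \emph{skew} or \emph{meeting} according as $\ip{a,b}$ is $1$, $0$ or $-1$. The group $W$ is transitive on ordered pairs of each kind. Put
\[
\Phi(a,b)=\{\al\in\Phi:\ip{\al,a}=1,\ \ip{\al,b}=-1\}.
\]

\begin{Lemma}\label{lem:pairs}
The ordered pairs of lines with the same sum as $(a,b)$ are as follows.
\begin{enumerate}
\item If $a=b$, there is only $(a,a)$.
\item If $a,b$ are skew, there are $(a,b)$ and $(b,a)$. Moreover $\Phi(a,b)=\{a-b\}$.
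\item If $a,b$ meet, then $c=a+b$ is a conic, and there are ten pairs $(\frac c2+\ep,\frac c2-\ep)$. Here $\ep$ runs over five orthonormal vectors orthogonal to $c$ and their negatives. The roots orthogonal to $c$ are the vectors $\ep+\ep'$ with $\ep'\ne\pm\ep$, a system of type $D_5$, and $\Phi(\frac c2+\ep,\frac c2-\ep)=\{\ep+\ep':\ep'\ne\pm\ep\}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By transitivity it suffices to inspect $(e_1,e_1)$, $(e_1,e_2)$ and $(e_2,f_{12})$. In the last case $c=e_0-e_1=e_k+f_{1k}$ for $2\le k\le6$. The five vectors are $e_k-\frac c2$, and the roots orthogonal to $c$ are $\al_{kl}$ and $\pm\al_{1kl}$ with $k,l\ge2$.
\end{proof}

The vectors \eqref{eq:abc} satisfy
\begin{equation}\label{eq:gram}
\ip{a_k,a_l}=\ip{b_k,b_l}=\delta_{kl},\qquad \ip{c_k,c_l}=\delta_{kl}-1,\qquad
\ip{a_k,b_l}=\begin{cases}-1,&k\ge l,\\0,&k<l.\end{cases}
\end{equation}
The six roots $a_k-a_{k+1}$ and $b_k-b_{k+1}$ are linearly independent.

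\subsection{Theta functions on $\fh$}
Let $I(\xi)=I_2(\xi)+2\ip{\kappa,\xi}+\text{const}$, where $\kappa\in\fh$ and $I_2(\xi)=\sum_{\al}m_\al\ip{\al,\xi}^2$ with real $m_\al$. A meromorphic function $f$ on $\fh$ has \emph{index} $I$ if, for all $\gamma\in\Lambda_0$,
\[
f(\xi+\gamma)=e^{\pi iI_2(\gamma)}f(\xi),\qquad
f(\xi+\tau\gamma)=e^{\pi iI_2(\gamma)}e^{-\pi i(I(\xi+\tau\gamma)-I(\xi))/\tau}f(\xi).
\]
Constant terms of indices play no role and will be ignored. Indices add under multiplication. By \eqref{eq:period}, the function $\theta(\ip{\gamma,\xi}+x)$ has index $(\ip{\gamma,\xi}+x)^2$ for $\gamma\in\Lambda_0$.

\begin{Lemma}\label{lem:theta}
Suppose that a nonzero entire function has index $I$, and that $\sum m_\al\le0$. Then $\sum m_\al=0$, and $\ip{\kappa,\gamma}\in\Gamma$ for all $\gamma\in\Lambda_0$.
\end{Lemma}
\begin{proof}
Call the function $f$. Choose $\xi$ with $f(\xi)\neq0$, and put $g(x)=f(\xi+x\gamma)$. By the argument principle, $g$ has $I_2(\gamma)$ zeros modulo $\Gamma$. So $I_2$ is positive semidefinite on $\Lambda_0\otimes\mathbb{R}$. Its trace is $2\sum m_\al$, hence $\sum m_\al=0$ and $I_2=0$. Now $g$ has no zeros, and $g'/g$ is entire and elliptic, so it is constant. Since $g(x+1)=g(x)$, we get $g(x)=g(0)e^{2\pi imx}$ with $m\in\ZZ$. Comparing with $g(x+\tau)=e^{-2\pi i\ip{\kappa,\gamma}}g(x)$ gives the last claim.
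\end{proof}

\section{Elliptic Schubert Classes}\label{sec:classes}

\subsection{The Billey-type formula}
Let $P\subset\operatorname{GL}_n$ be the parabolic subgroup with blocks of sizes $n_0,\dots,n_3$. We identify a minimal coset representative $\sigma\in S_n$ with the string whose $i$-th letter is the block containing $\sigma^{-1}(i)$. The identity corresponds to the weakly increasing string, which we denote by $o$.

The parabolic classes of \cite[Definition 3.11]{LXZ} are obtained by setting the dynamical parameter of each simple coroot of $P$ equal to $-\hbar$. Thus the dynamical variables of block $k$ become $\la_k,\la_k+\hbar,\la_k+2\hbar,\dots$, and position $i$ of a string $w$ carries the variable
\[
\la(w,i)=\la_{w_i}+\hbar\cdot\#\{i'<i:w_{i'}=w_i\}.
\]
A class $\bfE^\la_w$ is determined by its localizations $\bfE^\la_w(\sigma)$ for $\sigma\in S_n$, and classes are multiplied pointwise. In terms of strings, the parabolic Billey-type formula reads as follows. The reader may take it as the definition.

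\begin{Th}[{\cite[Theorem 4.6]{LXZ}}]\label{th:Billey}
Let $\sigma=s_{i_1}\cdots s_{i_l}$ be a reduced word. Put $\sigma_j=s_{i_1}\cdots s_{i_{j-1}}$ and $t_j=z_{\sigma_j(i_j)}-z_{\sigma_j(i_j+1)}$. Then
\[
\bfE_w^\la(\sigma)=\sum\ \prod_{j=1}^l
\begin{cases}\Q(x_j,t_j),&w^j\ne w^{j+1},\\ \P(x_j,t_j),&w^j=w^{j+1},\end{cases}
\qquad x_j=\la(w^{j+1},i_j)-\la(w^{j+1},i_j+1).
\]
The sum is over the sequences of strings $w=w^1,\dots,w^{l+1}=o$ such that $w^j$ either equals $w^{j+1}$ or is obtained from it by exchanging the letters in positions $i_j$ and $i_j+1$.
\end{Th}

If these two letters are equal, then $x_j=-\hbar$ and the factor is $1$. Only the differences $\la_k-\la_l$ occur.

\subsection{Structure constants}
The matrix of localizations is triangular for the Bruhat order, with nonzero diagonal. Hence there are unique meromorphic functions $C_{uv}^w$ of $z,\la,\mu,\hbar$ such that
\begin{equation}\label{eq:constants}
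\bfE_u^\la\cdot\bfE_v^\mu=\sum_wC_{uv}^w\,\bfE_w^\nu,\qquad\text{where }\ \nu=\la+\mu-\hbar\rho.
\end{equation}

\begin{Rmk}
The shift by $\hbar\rho$ reflects the normalization of $\la$. At $\la=\hbar\rho$ all simple coroots are specialized to $-\hbar$, and $\bfE_o^\la=1$ by \cite[Lemma 3.10]{LXZ}. So $\la-\hbar\rho$ measures the twist of the class, and the choice of $\nu$ says that twists add.
\end{Rmk}

\section{The Dynamical $R$-Matrix of Type $E_6$}\label{sec:R}

In this section we define the $R$-matrix and locate three copies of the Billey-type formula in it.

\subsection{Face weights}
For meeting lines $a,b$ and $\xi\in\fh$, consider the product of eight theta functions
\[
\T_{ab}(\xi)=\prod_{\al\in\Phi(a,b)}\theta(\ip{\al,\xi}).
\]

\begin{Def}\label{def:R}
The matrix $R(z,\xi)$ has rows $(a,b)$ and columns $(a',b')$ in $\cL^2$. Its entry $R_{ab}^{a'b'}$ vanishes unless $a+b=a'+b'$. Put $x=\ip{a-b,\xi}$ and $y=\ip{a-b',\xi}+\hbar$. Then
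\begin{align}
R_{aa}^{aa}&=1,\notag\\
R_{ab}^{ab}&=\P(x,z),\qquad R_{ab}^{ba}=\Q(x,z)&&\text{if $a,b$ are skew},\notag\\
R_{ab}^{a'b'}&=\frac{\theta(z)\theta(\hbar)\theta(z+4\hbar-y)}{\theta(z+\hbar)\theta(z+4\hbar)\theta(y)}\cdot
\frac{\T_{ab}(\xi+\hbar a)}{\T_{a'b'}(\xi)}+\delta_{aa'}\P(y,z)&&\text{if $a,b$ meet}.\label{eq:meet}
\end{align}
We also define $R(z,\xi)$ on $\cC^2$, by replacing each conic $c$ with the line $H-c$ and $\xi$ with $-\xi$.
\end{Def}

The entries do not change when an element of $W$ is applied to the labels and to $\xi$ simultaneously. In the notation of Lemma \ref{lem:pairs}(3), write $x_\ep=\ip{\ep,\xi}$, $a=\frac c2+\ep$ and $a'=\frac c2+\ep'$. Then
\begin{equation}\label{eq:coords}
y=x_\ep+x_{\ep'}+\hbar,\qquad
\T_{ab}(\xi+\hbar a)=\prod_{\ep''\ne\pm\ep}\theta(x_\ep+x_{\ep''}+\hbar),\qquad
\T_{a'b'}(\xi)=\prod_{\ep''\ne\pm\ep'}\theta(x_{\ep'}+x_{\ep''}).
\end{equation}

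\begin{Lemma}\label{lem:poles}
As functions of $\xi$, the entries of $R$ have poles only where $\ip{\al,\xi}\in\Gamma$ for some root $\al$.
\end{Lemma}
\begin{proof}
Only the denominator $\theta(y)$ in \eqref{eq:meet} is in question. It is constant if $\ep'=-\ep$, and it cancels against a factor of $\T_{ab}(\xi+\hbar a)$ if $\ep'\ne\pm\ep$. Let $\ep'=\ep$ and $y=2x_\ep+\hbar=m+k\tau$, and put $C=(-1)^{m+k}e^{-\pi ik^2\tau}$. By \eqref{eq:period},
\[
\T_{ab}(\xi+\hbar a)=\prod_{\ep''\neq\pm\ep}\theta(y+x_{\ep''}-x_\ep)=C^8e^{16\pi ikx_\ep}\,\T_{ab}(\xi)=e^{-8\pi ik\hbar}\,\T_{ab}(\xi).
\]
Also $\theta(z+4\hbar-y)=Ce^{2\pi ik(z+4\hbar)}\theta(z+4\hbar)$ and $\theta(y-z)=-Ce^{2\pi ikz}\theta(z)$. So the residues of the two terms of \eqref{eq:meet} cancel.
\end{proof}

\subsection{Operators on paths}
A \emph{type} is a sequence of pairs $(X_j,\eta_j)$, $1\le j\le m$, where $X_j$ is $\cL$ or $\cC$, and $\eta_j\in\mathbb{C}$ is a \emph{spectral parameter}. A \emph{path} of this type is a sequence $p$ of \emph{steps} $p_j\in X_j$. Its \emph{vertices} are $h_j=p_1+\dots+p_j$ for $0\le j\le m$, and $h_m$ is its \emph{endpoint}.

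An \emph{operator} is a matrix $D=(D_{p,p'})$ of meromorphic functions of $\xi$. Its rows are the paths of a target type, its columns are the paths of a source type, and $D_{p,p'}=0$ unless $p$ and $p'$ have the same endpoint. We use two basic operators, each acting only on steps $j$ and $j+1$.
\begin{itemize}
\item If $X_j=X_{j+1}$, the \emph{crossing} $R_j$ acts by $R(\eta_j-\eta_{j+1},\,\xi+\hbar h_{j-1})$, where the $\eta$'s are those of the source. In the target, $\eta_j$ and $\eta_{j+1}$ are exchanged.
\item If $X_j=X_{j+1}=\cL$ and $(\eta_j,\eta_{j+1})=(z-2\hbar,z+2\hbar)$, the \emph{merge} $U_j$ replaces the two steps by one conic with spectral parameter $z$. Its nonzero entries are $1/\T_{ab}(\xi+\hbar h_{j-1})$, in row $a+b$ and column $(a,b)$, for meeting lines $a,b$.
\end{itemize}
Operators acting on disjoint pairs of steps commute, since each preserves the sum of the steps on which it acts.

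\subsection{Three copies of the Billey-type formula}
Let $x$ stand for one of the letters $a,b,c$ in \eqref{eq:abc}. For a string $w$, write $x_w$ for the path $(x_{w_1},\dots,x_{w_n})$. For a reduced word $\sigma=s_{i_1}\cdots s_{i_l}$, put $R_\sigma=R_{i_l}\cdots R_{i_1}$. Its source has spectral parameters $z_1,\dots,z_n$, up to a common shift.

\begin{Prop}\label{prop:sector}
If one of the two indices of a nonzero entry of $R_\sigma$ has the form $x_w$, then so does the other. Moreover
\[
(R_\sigma)_{x_o,x_w}=\bfE_w^\la(\sigma),\qquad\text{where }\la_k=\ip{x_k,\xi}.
\]
\end{Prop}
\begin{proof}
By \eqref{eq:gram}, the lines $a_k$ are pairwise skew, and so are the lines $b_k$ and the lines $H-c_k$. Thus each crossing either fixes the string or exchanges two letters. In all three cases $\ip{x_k-x_l,x_m}=\delta_{km}-\delta_{lm}$. So if $w_i\ne w_{i+1}$, the path $x_w$ satisfies
\[
\ip{x_{w_i}-x_{w_{i+1}},\,\xi+\hbar h_{i-1}}=\la(w,i)-\la(w,i+1).
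\]
The $j$-th crossing has spectral argument $t_j$. Expanding the matrix product gives the sum in Theorem \ref{th:Billey}.
\end{proof}

\section{The Yang--Baxter and Fusion Equations}\label{sec:YB}

We show that crossings and merges have prescribed indices and respect certain local conditions. We then show that an operator with these properties is detected by a very small set of entries.

\subsection{Indices}
To a path $p$ of a given type we attach the function
\[
I_p(\xi)=\frac12\sum_j\ \sum_{\al:\ \ip{\al,p_j}=1}\ip{\al,\xi+\hbar h_{j-1}}^2+2\sum_j\eta_j\ip{p_j,\xi}.
\]

\begin{Lemma}\label{lem:index}
If $D$ is a crossing or a merge, then $D_{p,p'}$ has index $I_p-I_{p'}$.
\end{Lemma}
\begin{proof}
It suffices to treat a source of two steps. The case of conics follows from the case of lines by the substitution in Definition \ref{def:R}. Let $(a,b)$ be a path of lines with endpoint $\varpi$. The roots that are not orthogonal to $\varpi$ contribute to $I_{(a,b)}$ a function $J_\varpi$ that depends only on $\varpi$. Therefore
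\[
I_{(a,b)}=J_\varpi+(\eta_1+\eta_2)\ip{\varpi,\xi}+A_{ab}+(N\hbar+\eta_1-\eta_2)\ip{a-b,\xi},
\qquad A_{ab}=\sum_{\al\in\Phi(a,b)}\ip{\al,\xi}^2,
\]
where $N=1$ for skew lines and $N=4$ for meeting lines. Here we used that $\sum_{\al\in\Phi(a,b)}\al=N(a-b)$.

For a crossing, $\eta_1-\eta_2$ is $z$ in the source and $-z$ in the target. In the skew case, the required indices are $-2zx$ and $2\hbar x$. These are the indices of $\P(x,z)$ and $\Q(x,z)$. In the meeting case, the required index is
\[
A_{ab}-A_{a'b'}+2(4\hbar-z)x_\ep-2(4\hbar+z)x_{\ep'}.
\]
By \eqref{eq:coords}, the first term of \eqref{eq:meet} has index $A_{ab}+16\hbar x_\ep-A_{a'b'}-2(z+4\hbar)(x_\ep+x_{\ep'})$, which is the same. The second term occurs only for $\ep'=\ep$, and it has the required index $-4zx_\ep$.

For a merge, $\eta_1-\eta_2=-4\hbar$, and the one-step path $c$ has $I_c=J_c+2z\ip{c,\xi}$. The required index is $-A_{ab}$, which is that of $1/\T_{ab}$.
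\end{proof}

\subsection{Walls and excursions}
Fix $\al\in\Phi$ and $k\in\ZZ$. The corresponding \emph{wall} is the zero set of $r(\xi)=\ip{\al,\xi}+k\hbar$. Let $\xi^\circ$ be a \emph{general} point of the wall, that is, one lying on no other hyperplane $\ip{\gamma,\xi}\in\Gamma+\ZZ\hbar$ with $\gamma\in\Lambda_0\setminus\{0\}$. Let $\cO$ be the ring of holomorphic germs at $\xi^\circ$, and let $s\in W$ be the reflection in $\al$.

For a given type, let $\cM$ be the $\cO$-algebra of $\cO$-valued functions on paths generated by the functions
\begin{equation}\label{eq:gens}
p\longmapsto F(\xi+\hbar h_j),\qquad F\text{ an $s$-invariant polynomial on }\fh,\quad 0\le j\le m.
\end{equation}

The \emph{level} of a vertex $h$ is $\ip{\al,h}$. A step changes the level by at most $1$. An \emph{excursion} of a path is a segment that starts with a step leaving level $k$, and continues until the path first returns to level $k$ or ends. It is \emph{closed} if it returns and \emph{open} otherwise. Its \emph{sign} $\chi$ is $+1$ (``up'') or $-1$ (``down''), according to the direction of its first step. To \emph{flip} an excursion is to apply $s$ to all its steps. This reverses its sign, and replaces each of its vertices $h$ by
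\[
\bar h=h-(\ip{\al,h}-k)\al.
\]
Paths related by flips are called \emph{equivalent}. An equivalence class is parametrized by the signs $\chi_1,\chi_2,\dots$ of its excursions.

\begin{Lemma}\label{lem:M}
A function on paths lies in $\cM$ if and only if, on each equivalence class, it is a polynomial in $\chi_1r,\chi_2r,\dots$ with coefficients in $\cO$. In particular, let $f\in\cM$, and let $Y$ be a set of excursions of $p$. If $f$ vanishes on every path obtained from $p$ by flipping a nonempty subset of $Y$, then $r^{|Y|}$ divides $f(p)$.
\end{Lemma}
\begin{proof}
Two paths $p,p'$ give the same values to all the functions \eqref{eq:gens} at $\xi^\circ$ exactly when $h_j'\in\{h_j,\bar h_j\}$ for all $j$. A path cannot pass level $k$ without visiting it, so this means that $p$ and $p'$ are equivalent. The kernels of the evaluation maps $\cM\to\cO$ at inequivalent paths are therefore comaximal. By the Chinese remainder theorem, $\cM$ is the product of its restrictions to the classes.

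The $s$-invariant polynomials are generated by $\ip{\al,\cdot}^2$ and the $s$-invariant linear forms. The values of the latter are constant on a class. For a vertex $h_j$ in the $i$-th excursion and off level $k$, we have $\ip{\al,\xi+\hbar h_j}=r+\chi_iN\hbar$, where the integer $N>0$ is constant on the class. Its square is $r^2+N^2\hbar^2+2N\hbar\,\chi_ir$. All other vertices are the same throughout the class. This proves the first statement. For the second, take the alternating sum of $f$ over all flips of subsets of $Y$. Only monomials containing $\chi_ir$ for every $i\in Y$ survive.
\end{proof}

\begin{Def}
An operator $D$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item Each entry $D_{p,p'}$ has index $I_p-I_{p'}$, and has poles only where $\ip{\al,\xi}\in\Gamma+\ZZ\hbar$ for some root $\al$.
\item At every general point of every wall, $D$ maps the algebra $\cM$ of the source into that of the target.
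\end{enumerate}
\end{Def}

Products of admissible operators are admissible, and so are linear combinations whose coefficients do not depend on $\xi$.

\begin{Prop}\label{prop:adm}
Crossings and merges are admissible.
\end{Prop}
\begin{proof}
Condition (1) follows from Lemmas \ref{lem:poles} and \ref{lem:index}. For (2), note that $R_j$ and $U_j$ commute with multiplication by the generators \eqref{eq:gens} attached to any vertex other than $h_j$. So it suffices to apply them to a single generator $F(\xi+\hbar h_j)$. We may assume that the crossing acts on lines. Its result is $p\mapsto G_{p_jp_{j+1}}(\xi+\hbar h_{j-1})$, where
\[
G_{ab}(\zeta)=\sum_{a',b'}R_{ab}^{a'b'}(z,\zeta)\,F(\zeta+\hbar a').
\]
We claim the following.
\begin{enumerate}
\item[(i)] $G_{sa,sb}(s\zeta)=G_{ab}(\zeta)$.
\item[(ii)] $G_{ab}$ is holomorphic at the points of $\xi^\circ+\hbar\Lambda$.
\item[(iii)] $G_{a,sb}=G_{ab}$ on the hyperplane $\ip{\al,\zeta+\hbar a}=0$.
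\end{enumerate}

Claim (i) follows from the $W$-symmetry of $R$. For (ii), by Lemma \ref{lem:poles} the only possible pole is along $\ip{\al,\zeta}=0$. It is simple, and it occurs only in columns with $\pm\al\in\Phi(a',b')$. These columns come in pairs $(a',b')$, $(sa',sb')$, and $F$ has the same value for both members of a pair on the hyperplane. In the skew case the residues cancel because those of $\P$ and $\Q$ do. In the meeting case they cancel because $\T_{sa',sb'}(\zeta)=\T_{a'b'}(s\zeta)$, while the two values of $y$ agree on the hyperplane.

Claim (iii) is trivial if $\ip{\al,b}=0$, and it follows from (i) if $\ip{\al,a}=0$. Otherwise, replacing $\al$ by $-\al$ and $b$ by $sb$ as needed, we may assume that $\al\in\Phi(a,b)$. The hyperplane is then $\ip{\al,\zeta}=-\hbar$. If $a,b$ are skew, then $sb=a$, and \eqref{eq:special} gives $G_{ab}=F(\zeta+\hbar a)=G_{aa}$.

Suppose that $a,b$ meet. Write $a=\frac c2+\ep$ and $\al=\ep+\ep'$, so that $sb=\frac c2+\ep'$ is skew to $a$. Put $x_\ep=\ip{\ep,\zeta}$. On the hyperplane we have $x_\ep+x_{\ep'}+\hbar=0$, so $\T_{ab}(\zeta+\hbar a)=0$. Only two entries in row $(a,b)$ survive. The one with $a'=a$ is $\P(2x_\ep+\hbar,z)=\P(x_\ep-x_{\ep'},z)$. The one with $a'=sb$ is
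\[
\frac{\theta(z)\theta(\hbar)}{\theta(z+\hbar)}\cdot
\frac{\theta(x_\ep-x_{\ep'}+\hbar)}{\theta(-\hbar)\,\theta(x_{\ep'}-x_\ep)}
\prod_{\ep''\ne\pm\ep,\pm\ep'}\frac{\theta(x_{\ep''}-x_{\ep'})}{\theta(x_{\ep''}+x_{\ep'})}
=\Q(x_\ep-x_{\ep'},z),
\]
since the product over the six vectors $\ep''$ is $1$. These are the two entries in row $(a,sb)$, which proves (iii).

We now check the criterion of Lemma \ref{lem:M} on an equivalence class. The value $G_{p_jp_{j+1}}(\xi+\hbar h_{j-1})$ lies in $\cO$ by (ii). It depends only on the signs of the excursions containing step $j$ or step $j+1$. If there are none, there is nothing to prove. Let $\iota(\xi)=\xi-r(\xi)\al$ be the reflection in the wall, and note that $s(\xi+\hbar h)=\iota(\xi)+\hbar\bar h$.

Suppose there is one such excursion. We must show that the two values agree on $r=0$. If the path first reaches level $k$ at the vertex $h_j$, this is (iii). Otherwise the flip replaces $(h_{j-1},p_j,p_{j+1})$ by $(\bar h_{j-1},sp_j,sp_{j+1})$. By (i), the two values are then exchanged by $\iota$, so they agree on $r=0$.

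Suppose there are two such excursions, with signs $\chi,\chi'$. Then $h_j$ has level $k$. Write the value as $G_0+G_1\chi+G_2\chi'+G_3\chi\chi'$ with $G_i\in\cO$. By (i), reversing both signs is the same as composing with $\iota$. So $G_1$ and $G_2$ are odd under $\iota$, and hence divisible by $r$. The coefficient $G_3$ is even under $\iota$, and it vanishes on $r=0$ by (iii). So it is divisible by $r^2$, as required.

For a merge, the function $G_c(\zeta)=\sum_{a+b=c}F(\zeta+\hbar a)/\T_{ab}(\zeta)$ satisfies (i) and (ii) for the same reasons. It involves only one step of the target, so at most one excursion matters, and (i) suffices.
\end{proof}

\subsection{Rigidity}
In this subsection we consider a source and a target with the following properties.
\begin{itemize}
\item Every spectral parameter lies in $z_i+\ZZ\hbar$ for some $i$. We call $i$ the \emph{color} of the step.
\item The target consists of lines only or of conics only, and has exactly one step of each color.
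\item The degree of the target step of color $i$ is the total degree of the source steps of color $i$.
\end{itemize}
We say that a target path $p$ \emph{matches} a source path $p'$ if, for each $i$, the step of $p$ of color $i$ is the sum of the steps of $p'$ of color $i$. At most one $p$ matches a given $p'$.

Fix a real linear functional $\phi$ on $\Lambda$ that is nonzero on roots, and let $\Phi^+=\{\al\in\Phi:\phi(\al)>0\}$.

\begin{Th}\label{th:rigid}
A nonzero admissible operator $D$ between such types has a nonzero entry $D_{p,p'}$ with the following properties.
\begin{enumerate}
\item The path $p$ matches $p'$.
\item All steps of $p$ are equal.
\item If $\al\in\Phi^+$ is orthogonal to the endpoint, then $\ip{\al,h}\ge0$ for every vertex $h$ of $p'$.
\end{enumerate}
\end{Th}
\begin{proof}
\emph{Step 1: counting excursions.} Consider the excursions of a path $p$ with $m$ steps and endpoint $\varpi$, for all walls $(\al,k)$ with $\al\in\Phi^+$. Each pair $(\al,j)$ with $\ip{\al,p_j}\ne0$ starts exactly one excursion, so there are $16m$ excursions in all. For a fixed $\al$, there is one open excursion for each visited level $k\ne\ip{\al,\varpi}$. Flipping it changes $\ip{\varpi,\varpi}$ by $2k(k-\ip{\al,\varpi})$. We call it \emph{outer} if this number is positive. Exactly $|\ip{\al,\varpi}|$ of the open excursions for $\al$ are not outer.

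Let $\up(p)$ and $\dn(p)$ count the closed up and down excursions, and let $\out(p)$ count the outer ones. Then
\begin{equation}\label{eq:count}
\up(p)+\dn(p)+\out(p)=2N,\qquad\text{where }\ 2N=16m-\sum_{\al\in\Phi^+}|\ip{\al,\varpi}|.
\end{equation}
Equivalently,
\[
N=\sum_{\al\in\Phi^+}\min\big(\#\{j:\ip{\al,p_j}=1\},\ \#\{j:\ip{\al,p_j}=-1\}\big).
\]
A closed excursion begins and ends with steps in opposite directions, and either of these steps determines it. Hence
\begin{equation}\label{eq:bound}
\up(p)\le N,\qquad \dn(p)\le N.
\end{equation}
Finally, define the \emph{height} of $p$ as $\sum_j\phi(h_j)$. Flipping a closed down excursion preserves the endpoint and increases the height. Flipping a closed up excursion decreases the height.

\emph{Step 2: an entire function.} Among the endpoints of the nonzero entries of $D$, choose $\varpi$ with $\ip{\varpi,\varpi}$ maximal. Among the nonzero columns with endpoint $\varpi$, choose $p'$ of maximal height. Let $N$ and $N'$ be the numbers in \eqref{eq:count} for the target and for the source.

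Let $D_{p,p'}\ne0$. Call a set $Y$ of closed excursions of $p$ \emph{free} if flipping any nonempty subset of $Y$ belonging to a single wall gives a path $\tilde p$ with $D_{\tilde p,p'}=0$. For an excursion $E$, write $r_E$ for the equation of its wall. We claim that, for free $Y$, the function
\[
f=D_{p,p'}\cdot\prod_{\substack{E\text{ closed up}\\ \text{excursion of }p'}}\theta(r_E)\ \Bigg/\prod_{\substack{E\in Y\text{, or $E$ outer}\\ \text{excursion of }p}}\theta(r_E)
\]
is entire.

Work at a general point of a wall $r=0$, and suppose that $p'$ has $l$ closed up excursions for this wall. Let $g$ be the function on source paths that equals $\prod_i\frac12(r+\chi_ir)$ on the class of $p'$, the product being over these $l$ excursions, and that vanishes elsewhere. Then $g\in\cM$ by Lemma \ref{lem:M}. Apart from $p'$, a path with endpoint $\varpi$ in the support of $g$ is obtained from $p'$ by flipping closed down excursions. Its column vanishes, by the choice of $p'$. Thus $(Dg)(\tilde p)=r^lD_{\tilde p,p'}$ for every $\tilde p$ with endpoint $\varpi$. By the choice of $\varpi$, the function $Dg$ vanishes on paths whose endpoint has larger norm.

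It follows that $Dg\in\cM$ vanishes whenever we flip a nonempty set of excursions of $p$ for this wall, each of which is outer or lies in $Y$. By Lemma \ref{lem:M}, $f$ is holomorphic at general points of the wall. The divisor of $f$ is invariant under $\Lambda_0+\tau\Lambda_0$, and $\ip{\al,\Lambda_0}=\ZZ$. So $f$ has no pole along any hyperplane $\ip{\al,\xi}\in\Gamma+\ZZ\hbar$. This proves the claim.

\emph{Step 3: its index.} By \eqref{eq:count}, the number $\sum m_\al$ for the index of $f$ is
\begin{equation}\label{eq:trace}
N-N'+\up(p')-|Y|-\out(p)=\big(\up(p')-N'\big)+\big(\up(p)+\dn(p)-|Y|-N\big).
\end{equation}
The vector $\kappa$ for this index is $\sum\eta_jp_j-\sum\eta_j'p_j'$ plus $\hbar$ times a rational vector. The coefficient of each $z_i$ in $\kappa$ lies in $\Lambda_0$. If \eqref{eq:trace} is nonpositive, then Lemma \ref{lem:theta} shows that it is zero and that $\ip{\kappa,\Lambda_0}\subset\Gamma$. By the linear independence of $1,\tau,\hbar,z_1,z_2,\dots$, the coefficient of each $z_i$ then vanishes. In other words, $p$ matches $p'$.

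\emph{Step 4: three choices of $Y$.} First let $p$ have maximal height in the support of column $p'$. The set $Y$ of its closed down excursions is free, and \eqref{eq:trace} is nonpositive by \eqref{eq:bound}. So $p$ matches $p'$, and $\up(p')=N'$.

Next let $p$ have minimal height in this support, and let $Y$ be the set of its closed up excursions. Again $p$ matches $p'$. The matching path is unique, so the height is constant on the support. Every path in the support then has maximal height, so the support is the single path $p$.

Finally, the set $Y$ of all closed excursions of $p$ is now free, and \eqref{eq:trace} equals $-N$. So $N=0$, which means that no root takes both values $\pm1$ on the steps of $p$. By Lemma \ref{lem:pairs}, all steps of $p$ are equal. This proves (1) and (2).

Let $\al\in\Phi^+$ be orthogonal to $\varpi$. Then $p'$ has equally many steps raising and lowering the level. Since $\up(p')=N'$, every raising step starts a closed excursion. If $p'$ visited level $-1$, its last departure from that level would be a raising step that starts an open excursion. This proves (3).
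\end{proof}

\begin{Rmk}
Paths are the torus-fixed points in a convolution of minuscule orbits in the affine Grassmannian of type $E_6$; compare \cite{Da}. There $\xi$ is an equivariant parameter, $\hbar$ is the loop rotation, and $\cM$ describes equivariant cohomology near a wall. This is the exchange of parameters mentioned in Section \ref{sec:intro}. The proofs do not use this interpretation.
\end{Rmk}

\subsection{The two equations}

\begin{Th}[Yang--Baxter equation]\label{th:YB}
On paths of three lines with arbitrary spectral parameters, we have $R_1R_2R_1=R_2R_1R_2$.
\end{Th}
\begin{proof}
By continuation we may take the spectral parameters to be $z_1,z_2,z_3$. The difference of the two sides is admissible. If it were nonzero, Theorem \ref{th:rigid} would give a nonzero entry with $p=p'=(a,a,a)$. But this entry is $1$ on both sides.
\end{proof}

The crossings that occur inside a puzzle are normalized as follows:
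\[
S(t,\xi)=\varrho(t)\,R(-t-4\hbar,\xi),\qquad
\varrho(t)=\frac{\theta(t)\,\theta(t+3\hbar)}{\theta(t+\hbar)\,\theta(t+4\hbar)}.
\]
With $x$ and $y$ as in Definition \ref{def:R}, the entries of $S$ on $\cL^2$ are
\begin{equation}\label{eq:S}
S_{ab}^{a'b'}(t,\xi)=\begin{cases}
\varrho(t),&a=b,\\[2pt]
\Q(x,t),&a,b\text{ skew},\ a'=b,\\[2pt]
\varrho(t)\,\P(x,-t-4\hbar),&a,b\text{ skew},\ a'=a,\\[4pt]
\P(-y,t)\,\dfrac{\T_{ab}(\xi+\hbar a)}{\T_{a'b'}(\xi)}+\delta_{aa'}\,\varrho(t)\,\P(y,-t-4\hbar),&a,b\text{ meeting}.
\end{cases}
\end{equation}
If $a,b$ meet and $b'=a$, then $y=\hbar$. So \eqref{eq:special} gives
\begin{equation}\label{eq:frozenentry}
S_{ab}^{ba}(t,\xi)=\T_{ab}(\xi+\hbar a)/\T_{ba}(\xi),\qquad\text{independently of }t.
\end{equation}
We write $S_j(t)=\varrho(t)R_j$ when the source has $\eta_j-\eta_{j+1}=-t-4\hbar$.

\begin{Th}[Fusion equation]\label{th:fusion}
On paths of four lines with spectral parameters $z_1-2\hbar$, $z_2-2\hbar$, $z_1+2\hbar$, $z_2+2\hbar$, we have
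\[
R_1\,U_1U_3\,S_2(z_1-z_2)=U_1U_3\,S_2(z_2-z_1)\,R_1R_3.
\]
\end{Th}
\begin{proof}
Both sides are admissible, and their target consists of two conics with spectral parameters $z_2,z_1$. Suppose that their difference is nonzero. Theorem \ref{th:rigid} gives a nonzero entry with $p=(c,c)$ and $p'=(a,a',b,b')$, where $a+b=a'+b'=c$. Write $a=\frac c2+\ep$ and $a'=\frac c2+\ep'$. Property (3) for the vertices $h_1=a$ and $h_3=c+a'$ says that $\ep$ and $\ep'$ are both dominant for the $D_5$ system orthogonal to $c$. They lie in one orbit of its Weyl group, so $\ep=\ep'$ and $p'=(a,a,b,b)$.

The crossing $R_1$ on the left is trivial in row $(c,c)$, and $R_1R_3$ on the right is trivial in column $p'$. The only path that contributes between $S_2$ and the merges is $(a,b,a,b)$. By \eqref{eq:frozenentry} the two sides have the same entry, which is a contradiction.
\end{proof}

\section{Puzzle Model}\label{sec:puzzles}

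\subsection{Puzzles and their weights}\label{subs:weights}
Index the vertices of the triangle by pairs $(i,j)$ with $0\le i\le j\le n$. The vertex $(i,j)$ is reached from the lower left corner by $j$ steps northeast and $i$ steps southeast. The labels in each rhombus have matching sums, so a puzzle is the same as a function $h(i,j)\in\Lambda$ with $h(0,0)=0$ whose increments along northeast and southeast steps are lines. The boundary conditions are
\[
h(0,j)=\sum_{k\le j}a_{u_k},\qquad h(i,n)=h(0,n)+\sum_{k\le i}b_{v_k},\qquad h(i,i)=\sum_{k\le i}c_{w_k}.
\]
For $1\le i<j\le n$, the \emph{rhombus $(i,j)$} is the one with left vertex $(i-1,j-1)$.

Given $\la$ and $\mu$, choose $\xi\in\fh$ such that
\begin{equation}\label{eq:xi}
\ip{a_k,\xi}=\la_k+\text{const},\qquad \ip{b_k,\xi}=\mu_k-\hbar\rho_k+\text{const}\qquad(0\le k\le3),
\end{equation}
where the two constants do not depend on $k$. Such a $\xi$ exists, it is unique modulo $\mathbb{C}H$, and it is generic when $\la$ and $\mu$ are. By \eqref{eq:gram}, we have
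\begin{equation}\label{eq:xi2}
\ip{b_k,\xi+\hbar h(0,n)}=\mu_k+\text{const},\qquad \ip{c_k,\xi}=\nu_k+\text{const}.
\end{equation}

\begin{Def}\label{def:weight}
Let $Z(\pi)$ be the product of the following factors over the pieces of a puzzle $\pi$.
\begin{itemize}
\item The rhombus $(i,j)$, with lower labels $(a,b)$ and upper labels $(a',b')$, contributes the entry $S_{ab}^{a'b'}\big(z_i-z_j,\ \xi+\hbar h(i-1,j-1)\big)$ given by \eqref{eq:S}.
\item The $i$-th bottom triangle, with labels $(a,b)$, contributes $1/\T_{ab}\big(\xi+\hbar h(i-1,i-1)\big)$.
\end{itemize}
The \emph{trivial puzzle} $\pi_o\in\mathsf{Puz}(o,o,o)$ is given by $h(i,j)=\sum_{k\le j}a_{o_k}+\sum_{k\le i}b_{o_k}$. We set
\[
\wt(\pi)=Z(\pi)/Z(\pi_o).
\]
\end{Def}

\begin{Lemma}\label{lem:trivial}
The function $Z(\pi_o)$ is nonzero and independent of $z$. Moreover, $\pi_o$ is the only element of $\bigcup_{u,v}\mathsf{Puz}(u,v,o)$.
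\end{Lemma}
\begin{proof}
Each rhombus of $\pi_o$ has upper labels $(a_k,b_l)$ and lower labels $(b_l,a_k)$ with $k\ge l$. These lines meet, so the first claim follows from \eqref{eq:frozenentry}.

We prove the second claim by induction on $n$, the case $n=1$ being clear. The functional $\phi=\ip{a_0+\dots+a_3,\cdot}$ equals $1$ on the $a_k$, is nonpositive on all other lines, and has $\phi(b_l)=l-4$. The $n-1$ northeast steps from $(1,1)$ to $(1,n)$ have sum
\[
\sum_ja_{u_j}-a_{o_1}+b_{v_1}-b_{o_1}.
\]
The value of $\phi$ on this sum is $n-1+v_1-o_1\ge n-1$. Hence $v_1=o_1$, and all these steps are among the $a_k$. Their multiplicities are determined by their sum. So the region $i\ge1$ is a puzzle of size $n-1$ of the same kind, and it is trivial by induction.

Similarly, $\ip{b_0+\dots+b_3,\cdot}$ equals $1$ on the $b_l$, is nonpositive on all other lines, and equals $-k-1$ on $a_k$. The southeast steps from $(0,n-1)$ to $(n-1,n-1)$ have sum $\sum_ib_{v_i}-b_{o_n}+a_{u_n}-a_{o_n}$. As before, $u_n=o_n$ and the region $j\le n-1$ is trivial. The remaining value $h(0,n)=\sum_kn_ka_k$ is the same as in $\pi_o$.
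\end{proof}

\subsection{The puzzle rule}
Consider paths of $2n$ lines, with spectral parameters
\[
z_1-2\hbar,\ \dots,\ z_n-2\hbar,\ z_1+2\hbar,\ \dots,\ z_n+2\hbar.
\]
Call the corresponding strands $A_1,\dots,A_n,B_1,\dots,B_n$. Let $\Pi(z)$ be the following operator. It first brings the strands into the order $A_1B_1A_2B_2\cdots A_nB_n$, crossing $A_j$ with $B_i$ by $S(z_i-z_j)$ for each $i<j$. It then merges each $A_i$ with $B_i$. Each crossing moves a path across one rhombus, and each merge moves it across one triangle. So
\begin{equation}\label{eq:Pi}
\Pi(z)_{c_w,\,(a_u,b_v)}=\sum_{\pi\in\mathsf{Puz}(u,v,w)}Z(\pi).
\end{equation}

\begin{Lemma}\label{lem:intertwine}
For $1\le k<n$, we have $R_k\,\Pi(z)=\Pi(s_kz)\,R_kR_{n+k}$.
\end{Lemma}
\begin{proof}
Let $X(z)$ be the product of all the crossings in $\Pi(z)$ except that of $A_{k+1}$ with $B_k$. After $X(z)$, the strands $A_k,A_{k+1},B_k,B_{k+1}$ occupy positions $2k-1,\dots,2k+2$. The operator $\Pi(z)$ is obtained from $X(z)$ by applying $S_{2k}(z_k-z_{k+1})$ and then the merges.

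The products $R_{2k-1}R_{2k+1}X(z)$ and $X(s_kz)R_kR_{n+k}$ cross the same pairs of strands, each pair once. So they are given by reduced words of one permutation. They also contain the same scalars $\varrho(z_i-z_j)$. By Theorem \ref{th:YB} they are equal. It remains to apply Theorem \ref{th:fusion} in positions $2k-1,\dots,2k+2$, with $\xi$ replaced by $\xi+\hbar h_{2k-2}$.
\end{proof}

\begin{Th}\label{th:main}
The structure constants in \eqref{eq:constants} are
\[
C_{uv}^w=\sum_{\pi\in\mathsf{Puz}(u,v,w)}\wt(\pi).
\]
\end{Th}
\begin{proof}
Let $\sigma\in S_n$. Applying Lemma \ref{lem:intertwine} along a reduced word, we get
\[
R_\sigma\,\Pi(z)=\Pi(z_{\sigma(1)},\dots,z_{\sigma(n)})\,R_\sigma^AR_\sigma^B,
\]
where $R_\sigma^A$ acts on the first $n$ steps and $R^B_\sigma$ on the last $n$ steps. We compare the entries in row $c_o$ and column $(a_u,b_v)$. By Proposition \ref{prop:sector}, \eqref{eq:xi2} and \eqref{eq:Pi}, the entry on the left is
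\[
\sum_w\bfE_w^\nu(\sigma)\sum_{\pi\in\mathsf{Puz}(u,v,w)}Z(\pi).
\]
On the right, Proposition \ref{prop:sector} shows that the intermediate paths have the form $(a_{u'},b_{v'})$. By Lemma \ref{lem:trivial}, only $u'=v'=o$ contributes, and the entry of $\Pi$ is $Z(\pi_o)$ for every order of the $z_i$. The operator $R_\sigma^B$ is evaluated at $\xi+\hbar h(0,n)$. So by \eqref{eq:xi} and \eqref{eq:xi2}, the entry on the right is
\[
Z(\pi_o)\,\bfE_u^\la(\sigma)\,\bfE_v^\mu(\sigma).
\]
Dividing by $Z(\pi_o)$ gives \eqref{eq:constants} at every $\sigma$.
\end{proof}

\begin{Eg}
Let $n=3$, $u=102$, $v=021$ and $w=120$. The only interior vertex is $(1,2)$. There are two puzzles, with $h(1,2)=c_1+e_5$ and $h(1,2)=c_1+e_2$. Put
\[
\K(x)=\frac{\theta(x+\hbar)}{\theta(x)},\qquad
C=\frac{\K(\la_0-\la_1)\,\K(\mu_1-\mu_2)}{\K(\nu_0-\nu_1)\,\K(\nu_0-\nu_2)},
\]
and write $x=\la_0-\la_2$, $y=\mu_0-\mu_1$ and $z_{ij}=z_i-z_j$. Most factors of the $\T$'s cancel, and the two weights are
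\[
C\,\P(y,z_{12})\,\P(x+y+\hbar,z_{23}),\qquad
-C\,\frac{\K(x)\K(y)}{\K(x+y)}\,\P(-x-\hbar,z_{12})\,\P(x+y,z_{13})\,\frac{\theta(z_{23})}{\theta(z_{23}+\hbar)}.
\]
Their sum is $C\,\P(x,z_{23})\,\P(y,z_{13})$. This agrees with the value of $\bfE_u^\la\bfE_v^\mu/\bfE_w^\nu$ at $\sigma=s_2s_1$ given by Theorem \ref{th:Billey}.
\end{Eg}

\begin{Rmk}\label{rmk:noneq}
At $t=0$, every entry in \eqref{eq:S} vanishes except the meeting ones, which become $\T_{ab}(\xi+\hbar a)/\T_{a'b'}(\xi)$. So at $z_1=\dots=z_n$, each contributing rhombus splits into two triangles, and the weight of a puzzle is a product over unit triangles.
\end{Rmk}

\subsection{Signs}
For $x=\sum x_ie_i$ and $y=\sum y_ie_i$ in $\Lambda$, define a bilinear form modulo $2$ by
\[
B(x,y)=\sum_{i>j\ge1}x_iy_j+x_0\deg y.
\]
Using $\deg x\equiv x_0+\dots+x_6$, one finds
\begin{equation}\label{eq:comm}
B(x,y)+B(y,x)\equiv\deg x\cdot\deg y+\ip{x,y}\pmod 2.
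\end{equation}
Define $\psi:\cL\to\ZZ/2$ by $\psi(e_i)=i$ and $\psi(f_{ij})=\psi(g_j)=0$. Let $\Phi^+$ be the positive system consisting of $\al_0$, the $\al_{ijk}$, and the $\al_{ij}$ with $i<j$. For meeting lines, let $\operatorname{neg}(a,b)$ be the number of negative roots in $\Phi(a,b)$.

\begin{Lemma}\label{lem:neg}
For meeting lines $a,b$, we have
\[
\operatorname{neg}(a,b)\equiv B(a,b)+\psi(a)+\psi(b)+\psi(H-a-b)+1\pmod2.
\]
\end{Lemma}
\begin{proof}
Both sides are symmetric in $a,b$, by \eqref{eq:comm} and because $\Phi(b,a)=-\Phi(a,b)$ has eight elements. So there are four cases. In the table, distinct letters denote distinct indices, $[i>j]$ is $1$ if $i>j$ and $0$ otherwise, and $\operatorname{cr}$ counts the pairs in $\{i,j\}\times\{k,l\}$ whose first entry is the larger. The last two columns are taken modulo $2$.
\[
\begin{array}{c|l|c|c}
(a,b)&\Phi(a,b)&\operatorname{neg}(a,b)&B(a,b)\\\hline
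(e_i,g_j)&\al_0,\ \al_{ij},\ \al_{ikl}&[i>j]&i+1+[i>j]\\
(e_i,f_{ij})&\al_{ik},\ \al_{ijk}&i+1+[i>j]&[i>j]\\
(g_j,f_{ij})&\al_{jk},\ -\al_{klm}&j+[i>j]&i+j+1+[i>j]\\
(f_{ij},f_{kl})&\al_{ki},\ \al_{kj},\ \al_{li},\ \al_{lj},\ \al_{klm},\ -\al_{ijm}&\operatorname{cr}&\operatorname{cr}+1
\end{array}
\]
The three lines $a,b,H-a-b$ are $e_i,g_j,f_{ij}$ in the first three rows, and three $f$'s in the last row. The formula follows in each case.
\end{proof}

\begin{Th}\label{th:sign}
Let $\tau$ be purely imaginary, and let $\la,\mu$ be real. Assume that the solution $\xi^0$ of \eqref{eq:xi} at $\hbar=0$ satisfies $0<|\ip{a-b,\xi^0}|<1$ for all distinct lines $a,b$; this holds for all small generic $\la,\mu$. Let $z_i=\hbar\bar z_i$, where $\bar z_1\le\dots\le\bar z_n<\bar z_1+1$ are fixed real numbers. Then, for all sufficiently small $\hbar>0$ and all $\pi\in\mathsf{Puz}(u,v,w)$,
\[
(-1)^{\ell(u)+\ell(v)+\ell(w)+m(\pi)}\wt(\pi)\ge0.
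\]
The inequality is strict if the $\bar z_i$ are distinct.
\end{Th}
\begin{proof}
For $-1<x<1$, the number $\theta(x)/i$ is real and has the sign of $x$. So all weights are real. Suppose first that $\xi^0$ is positive on $\Phi^+$. Then for small $\hbar$, every $\T_{ab}$ in $Z(\pi)$ has sign $(-1)^{\operatorname{neg}(a,b)}$.

Consider a rhombus with $t=-\delta\hbar$, where $0\le\delta<1$. As $\hbar\to0$, the first three entries of \eqref{eq:S} tend to
\[
-\frac{\delta(3-\delta)}{(1-\delta)(4-\delta)},\qquad -\frac{\delta}{1-\delta},\qquad \frac{\delta}{(1-\delta)(4-\delta)}.
\]
They vanish identically if $\delta=0$. The fourth entry tends to $\T_{ab}(\xi^0)/\T_{a'b'}(\xi^0)$ times a positive number. This number is $1$ if $a'=b$, it is $4/((1-\delta)(4-\delta))$ if $a'=a$, and it is $1/(1-\delta)$ otherwise. By \eqref{eq:comm} and Lemma \ref{lem:neg}, a nonzero rhombus weight therefore has sign $-1$ raised to the power
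\[
B(a,b)+B(a',b')+\psi(a)+\psi(b)+\psi(a')+\psi(b')+\delta_{ab}.
\]

For a path of lines, put $\beta(p)=\sum_{i<j}B(p_i,p_j)+\sum_i\psi(p_i)$. Since $B$ is bilinear, moving the path across a rhombus changes $\beta$ by the exponent above without its last term. Move the path $(a_u,b_v)$ across all the rhombi. The resulting path consists of the labels of the bottom triangles. By Lemma \ref{lem:neg}, its value of $\beta$ is the exponent of the sign of these triangles, plus $\sum_{i<j}B(c_{w_i},c_{w_j})$, plus a number depending only on $n_0,\dots,n_3$. Thus, up to a global sign, a nonzero $Z(\pi)$ has sign $-1$ raised to the power
\[
\beta(a_u,b_v)+\sum_{i<j}B(c_{w_i},c_{w_j})+m(\pi).
\]
By \eqref{eq:gram} and \eqref{eq:comm}, exchanging two adjacent distinct letters in $u$, $v$ or $w$ changes the sum of the first two terms by $1$. Comparing with $\pi_o$, for which $m(\pi_o)=0$, gives the result.

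In general, choose $g\in W$ such that $g\xi^0$ is positive on $\Phi^+$, and replace $B$ and $\psi$ by $B(g\,\cdot,g\,\cdot)$ and $\psi(g\,\cdot)$. The right-hand side of \eqref{eq:comm} is $W$-invariant, so the same argument applies.
\end{proof}

\begin{Coro}\label{coro:sign}
Suppose that $n_3=0$, or that $z_1=\dots=z_n$. Then only puzzles with $m(\pi)=0$ contribute to $C_{uv}^w$. In the range of Theorem \ref{th:sign}, all their nonzero weights have sign $(-1)^{\ell(u)+\ell(v)+\ell(w)}$. In particular, for a flag variety with at most two steps, the function $C_{uv}^w$ is nonzero if and only if $\mathsf{Puz}(u,v,w)$ is nonempty.
\end{Coro}
\begin{proof}
If $z_1=\dots=z_n$, use Remark \ref{rmk:noneq}. Let $n_3=0$. The functional $\phi=-\ip{g_6,\cdot}$ is at most $1$ on every line. It equals $1$ on $a_0,a_1,a_2$, and $0$ on $b_0,b_1,b_2$. So $\phi(h(i,i))=i$ and $\phi(h(i,n))=n$, which forces $\phi(h(i,j))=j$. Thus $\phi$ is $1$ on all northeast steps and $0$ on all southeast steps, and no rhombus has four equal labels. Now apply Theorem \ref{th:sign}, with distinct $\bar z_i$ for the last claim.
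\end{proof}

\appendix
\section{Limit to $K$-Theory}\label{sec:K}

Let $\la=\tau\la^0$ and $\mu=\tau\mu^0$, where the \emph{slopes} $\la^0,\mu^0$ are real and generic. We let $\tau\to i\infty$, keeping $z$ and $\hbar$ fixed and generic. For real $s\notin\ZZ$, the product formula for $\theta$ gives
\begin{equation}\label{eq:limit}
\lim_{\tau\to i\infty}\frac{\theta(s\tau+x)}{\theta(s\tau+x')}=e^{-2\pi i(\lfloor s\rfloor+\frac12)(x-x')};
\end{equation}
compare \cite[Proposition A.1]{LXZ}. By Theorem \ref{th:Billey}, the class $\bfE_w^\la$ has a limit $K_w^{\la^0}$, whose localizations are rational in $e^{2\pi iz_j}$ and $e^{2\pi i\hbar}$. When the differences $\la^0_k-\la^0_{k+1}$ are small and positive, these limits are the motivic Segre classes of Schubert cells up to normalization \cite[Appendix A]{LXZ}.

\begin{Prop}
The weight of every puzzle has a finite limit, and
\[
K_u^{\la^0}\cdot K_v^{\mu^0}=\sum_w\Bigg(\sum_{\pi\in\mathsf{Puz}(u,v,w)}\lim_{\tau\to i\infty}\wt(\pi)\Bigg)K_w^{\la^0+\mu^0}.
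\]
\end{Prop}
\begin{proof}
The factors $\P$, $\Q$ and $\varrho$ in \eqref{eq:S} have finite limits by \eqref{eq:limit}, so only the factors $\T$ need attention. Fix a pair of roots $\pm\al$. For a path $p$, let $d_\al(p)$ be the number of steps that are not orthogonal to $\al$. In the ratio of $\T$'s attached to a piece, count the factors $\theta(\pm\ip{\al,\xi}+k\hbar)$, with those in the denominator counted negatively. By Lemma \ref{lem:pairs}, this count is half the change of $d_\al$ when a path moves down across the piece. The same is true for the terms of \eqref{eq:S} that contain no $\T$, where both numbers are zero.

Summing over the pieces, the count for $Z(\pi)$ is $\frac12\big(d_\al(c_w)-d_\al(a_u,b_v)\big)$. This depends only on $n_0,\dots,n_3$, so the count for $Z(\pi)/Z(\pi_o)$ is zero. By \eqref{eq:limit}, the weight has a finite limit. The formula now follows from Theorem \ref{th:main}.
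\end{proof}

\end{document}
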